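\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\dv}{div}

\title{Unstable Transition Layers for the Heterogeneous\\ Allen--Cahn Equation: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.} We study the Neumann problem for $\e^2\Delta u=(u-a(x))(u^2-1)$ in a smooth bounded domain of $\R^n$, where $|a|<1$ and $a$ vanishes transversally on an interior hypersurface. Mahmoudi, Malchiodi and Wei proved that, along a sequence $\e_j\to0$, there are solutions which tend to the sign of $a$ and have the heteroclinic profile across the hypersurface. We give a short, self-contained proof of their theorem. The main point is that the small eigenvalues of the linearized operator cross zero transversally as $\e$ varies. We obtain this from a first order factorization and a Rellich identity, with no expansion of the eigenfunctions and no spectral theory on the interface.

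\medskip
\noindent{\it Key words:} Fife--Greenlee problem, transition layers, resonance, Darboux factorization.

\noindent{\it AMS subject classification:} 35J25, 35B25, 35B34, 35B40.

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain with outer normal $\nu$, and let $a:\overline\Omega\to(-1,1)$ be smooth. For small $\e>0$ we study the problem
\begin{equation}\label{main}
\begin{cases}
\e^2\Delta u=(u-a(x))(u^2-1)&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Put $K=\{a=0\}$ and $\Omega_\pm=\{\pm a>0\}$. We look for solutions that pass from one of the values $\pm1$ to the other within a distance of order $\e$ from $K$.

Fife and Greenlee \cite{FG} constructed, for all small $\e$, stable solutions tending to $\mp1$ in $\Omega_\pm$. Layers with the reverse orientation are unstable and harder to find. They were obtained by Hale and Sakamoto \cite{HS} on an interval, by del Pino \cite{dP} under radial symmetry, and by del Pino, Kowalczyk and Wei \cite{dPKW} in the plane. The general case is due to Mahmoudi, Malchiodi and Wei \cite{MMW}, and Du and Wei \cite{DW} later constructed clusters of layers.

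Our purpose is to give a simpler proof of the main theorem of \cite{MMW}. Let $\zeta$ be the distance to $K$, taken with the sign of $a$. For a point near $K$, let $y$ be its projection on $K$. Let $H(t)=\tanh(t/\sqrt2)$, so that $H''+H-H^3=0$, $H(0)=0$ and $H(\pm\infty)=\pm1$.

\begin{thm}\label{t:main}
Suppose that $\nabla a\ne0$ on $K$ and $K\cap\partial\Omega=\emptyset$. Then there are a sequence $\e_j\to0$ and solutions $u_{\e_j}$ of \eqref{main} which tend to $\pm1$ uniformly on compact subsets of $\Omega_\pm$ and satisfy
\[
u_{\e_j}=H\Big(\frac{\zeta}{\e_j}+\Phi(y)\Big)+O(\e_j),
\qquad \Phi=-\frac{\Delta\zeta}{\sqrt2\,|\nabla a|}\bigg|_K\in C^\infty(K),
\]
uniformly in a fixed neighborhood of $K$. In fact, for every integer $N\ge2$ and all small $r$, such a solution exists, with error at most $C_N\e$, for every $\e\in[r,2r]$ outside a set of measure at most $C_Nr^N$.
\end{thm}

The obstacle is resonance. Let $L_\e=-\e^2\Delta+V$ be the linearization at an approximate solution. If $|\nabla a|$ equals a constant $b$ on $K$, the low eigenvalues of $L_\e$ behave like $\e^2\mu-\sqrt2\,b\,\e$, with $\mu$ in the spectrum of $-\Delta_K$. Thus infinitely many of them cross zero as $\e\to0$.

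Like \cite{MMW}, we follow the scheme of Malchiodi and Montenegro \cite{MM1,MM2}: solve the equation to high order in $\e$, show that the crossings are transversal, choose $\e$ away from them, and apply the contraction principle. Pacard, Pacella and Sciunzi \cite{PPS} gave a streamlined account of this scheme for a problem in thin tubes, with a measure estimate like the one above. In their problem transversality is visible at leading order. Here it is not. The derivative of an eigenvalue with normalized eigenfunction $\phi$ is
\begin{equation}\label{HF}
\Lambda(\phi):=\int_\Omega 2\e|\nabla\phi|^2+(\partial_\e V)\,\phi^2 ,
\end{equation}
and the two terms are of order $1/\e$ and cancel at that order. For this reason $\phi$ is determined in \cite{MMW} up to an error $o(\e)$. That takes a corrected one-dimensional eigenfunction, two frequency decompositions on $K$, and a second order expansion of \eqref{HF}.

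We replace this analysis by two observations. Below, $s=\zeta/\e+\Phi$ near $K$.
\begin{enumerate}
\item The operator $L_\e+2(1-H(s)^2)$ has a \emph{pointwise positive} potential on all of $\Omega$. For a resonant eigenfunction $\phi$, it sends both $\zeta\phi$ and $\e\partial_\zeta\phi+\sqrt2H(s)\phi$ to $O(\e)$ in $L^2$. So these two functions are $O(\e)$, and this is all we need to know about the shape of $\phi$.
\item The Rellich identity for the vector field $\zeta\partial_\zeta$ performs the cancellation in \eqref{HF} before any approximation is made.
\end{enumerate}
We work on the fixed domain $\Omega$ throughout and count eigenvalues only by the crude bound $C\e^{-n}$. Hence the Morse index asymptotics of \cite{MMW}, and the comparison with a Dirichlet problem in a tube, are not needed either.

The individual tools are classical. The first observation rests on the Darboux factorization \cite{Cr} of the one-dimensional linearized operator. This factorization has been combined with virial identities in the stability theory of kinks; see Kowalczyk, Martel, Mu\~noz and Van Den Bosch \cite{KMMV}. Averages are computed through a first order equation, as in Stein's method \cite{St}, and the bound on the resonant set is a Wegner-type estimate \cite{We}. The approximate solutions are a variant of those in \cite{FG,MMW}, arranged so that no expansion of the metric is required.

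Section 2 fixes the notation and collects elementary facts. In Section 3 we construct approximate solutions and prove transversality. Section 4 contains the proof of Theorem \ref{t:main}.

\section{Notation and preliminaries}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and integrals are over $\Omega$ unless stated otherwise. Constants $C$, and those implicit in $O(\cdot)$, do not depend on $\e$, on the point $x$, or on the eigenfunction considered. We assume $K\neq\emptyset$, since otherwise one of the constants $\pm1$ is the required solution.

Besides the Sobolev embeddings, the min-max principle and elliptic regularity, we use two standard facts. The first is the estimate \cite{ADN}
\begin{equation}\label{ell}
\|v\|_{W^{2,q}}\le C\big(\|\Delta v\|_{L^q}+\|v\|_{L^q}\big)
\qquad\text{for } v\in W^{2,q}(\Omega),\ \partial_\nu v=0,\ 1<q<\infty .
\end{equation}
The second is Weyl's bound \cite{Ch}: for $\mu\ge1$, at most $C\mu^{n/2}$ of the Neumann eigenvalues $\mu_1\le\mu_2\le\cdots$ of $-\Delta$ in $\Omega$ lie in $[0,\mu]$.

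\subsection{The heteroclinic solution}

Set $p=\sqrt2H$, $V_0=3H^2-1$ and $\cL_0f=-f''+V_0f$. Then
\begin{equation}\label{ids}
H''=-pH',\qquad p'=\sqrt2H'=1-H^2,\qquad V_0=p^2-p',\qquad \cL_0H'=0 .
\end{equation}
Let $\cP$ be the algebra of smooth functions on $\R$ which, together with each of their derivatives, grow at most polynomially. The \emph{mean} of $g\in\cP$ is
\[
\langle g\rangle=\int_\R g\,(H')^2\Big/\int_\R (H')^2 .
\]
Odd functions have mean zero. For a function $G(x,t)$, the mean is taken in $t$ with $x$ fixed.

\begin{lem}\label{l:ode}
Let $g\in\cP$ and $\langle g\rangle=0$. Then there are $k\in\cP$ and $f\in H'\cP$ with
\[
2pk-k'=g,\qquad \cL_0f=gH' .
\]
If $g$ grows at most linearly, so do $k$ and $k'$.
\end{lem}

\begin{proof}
The first equation is solved by
\[
k(t)=H'(t)^{-2}\int_t^{\infty}g\,(H')^2=-H'(t)^{-2}\int_{-\infty}^tg\,(H')^2 .
\]
Use the first expression for $t\ge0$ and the second for $t\le0$. Since $H'(t)$ is comparable to $e^{-\sqrt2|t|}$, a bound $g=O((1+|t|)^j)$ gives the same bound for $k$. The equation then bounds the derivatives of $k$. Finally, $f=H'\int_0^tk$ satisfies $\cL_0f=H'(2pk-k')$ by \eqref{ids}.
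\end{proof}

In particular we can fix $h\in H'\cP$ with $\cL_0h=-\sqrt2\,tH'$. Differentiating $\cL_0H'=0$ gives $\cL_0H''=-6H(H')^2$. Hence
\[
\int_\R6hH(H')^2=-\int_\R H''\cL_0h=\sqrt2\int_\R tH'H'' ,\qquad
-\int_\R 2tH(H')^2=\sqrt2\int_\R tH'H'' .
\]
As $\int_\R tH'H''=-\frac12\int_\R(H')^2$, we obtain
\begin{equation}\label{mean}
\langle(6h-2t)H\rangle=-\sqrt2 .
\end{equation}

\subsection{Geometric background}

Choose $\delta>0$ so that $3\delta<\operatorname{dist}(K,\partial\Omega)$ and $(y,\zeta)$ are smooth coordinates on $\{|\zeta|<3\delta\}$. Put $T=\{|\zeta|<\delta\}$. Let $d=\theta(\zeta)$, where $\theta$ is smooth, odd, nondecreasing, equal to the identity on $[-\delta,\delta]$ and constant on $[2\delta,\infty)$. Then $d\in C^\infty(\overline\Omega)$, and every smooth function vanishing on $K$ is a smooth multiple of $d$. In particular
\[
b:=a/d\quad\text{is smooth and positive on }\overline\Omega,\qquad b=|\nabla a|\text{ on }K .
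\]
Fix $\chi\in C_c^\infty(-2\delta,2\delta)$ with $\chi=1$ on $[-\delta,\delta]$. For a smooth function $c$, let $c^*=\chi(\zeta)\,c(y)\in C_c^\infty(\Omega)$ be the normal extension of $c|_K$. We have
\begin{equation}\label{tube}
|\nabla d|=1,\qquad \nabla^2d\;\nabla d=0,\qquad\nabla d\cdot\nabla c^*=0\qquad\text{in }T .
\end{equation}
We extend the function $\Phi$ of Theorem \ref{t:main} to $\overline\Omega$, and define the stretched variable and the scaled normal derivative, by
\[
\Phi=-\Big(\frac{\Delta d}{\sqrt2\,b}\Big)^*,\qquad s=\frac d\e+\Phi,\qquad D=\e\,\nabla d\cdot\nabla .
\]
Thus $d=\e(s-\Phi)$ and $a=\e b(s-\Phi)$ exactly. Near $\partial\Omega$, both $d$ and $s$ are locally constant in $x$. From now on, functions of one variable such as $H,H',h,p,p',V_0$ are evaluated at $s$ whenever they are regarded as functions on $\Omega$.

\subsection{Remainder terms}

Let $\cA$ be the algebra of functions of $(\e,x)\in(0,1]\times\overline\Omega$ which are finite sums of terms
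\[
\e^j\,c(x)\,g(s),\qquad j\in\{0,1,2,\dots\},\quad c\in C^\infty(\overline\Omega),\quad g\in\cP .
\]
The elements of the ideal $\cI=H'(s)\cA$ are bounded. We write $\cO_m$ for an unspecified element of $\e^m\cI$; in particular $\cO_m=O(\e^m)$. We use three rules.
\begin{itemize}
\item[(R1)] The operators $\e\partial_{x_i}$ and $\e\partial_\e$ preserve $\e^m\cI$. Indeed, $\e\nabla s=\nabla d+\e\nabla\Phi$, $\e\partial_\e s=\Phi-s$ and $H''=-pH'$.
\item[(R2)] A smooth function $c(x)$ vanishing on $K$ lies in $\e\cA$, because $c=\e(s-\Phi)\,c/d$. If it vanishes on $T$, it lies in $\e^2\cA$, as one sees by dividing by $d^2$.
\item[(R3)] For $f\in H'\cP$ and smooth $c$,
\[
\e^2\Delta(c^*f)=c^*(f''+\e f'\Delta d)+\cO_2,\qquad \e^2\Delta H=H''+\e H'\Delta d+\cO_2 .
\]
This is the chain rule, since $|\nabla d|^2-1$, $\nabla d\cdot\nabla\Phi$ and $\nabla d\cdot\nabla c^*$ lie in $\e^2\cA$ by \eqref{tube} and (R2).
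\end{itemize}
Likewise $Ds-1=(|\nabla d|^2-1)+\e\nabla d\cdot\nabla\Phi$ satisfies
\begin{equation}\label{Ds}
Ds-1\in\e^2\cA,\qquad |Ds-1|\le C|d|\le C\e(1+|s|).
\end{equation}

\section{Asymptotic analysis}

\subsection{Approximate solutions}

Put $\fS(u)=-\e^2\Delta u+(u-a)(u^2-1)$. For any $U$ and $v$,
\begin{equation}\label{taylor}
\fS(U+v)=\fS(U)+L_\e v+(3U-a)v^2+v^3,
\end{equation}
where $L_\e=-\e^2\Delta+V$ and $V=3U^2-1-2aU$. Our approximate solutions have the form
\begin{equation}\label{form}
U=H+\e\,(b^*h+\alpha H')+\cO_2,\qquad \alpha\in C^\infty(\overline\Omega),\qquad \partial_\nu U=0 .
\end{equation}
For such $U$, rule (R2) and the identity $a=\e b(s-\Phi)$ give
\begin{equation}\label{V}
V=V_0+\e W+\cO_2,\qquad W=W(x,s)=b\,(6h-2s)H+2b\,\Phi H+6\alpha HH' .
\end{equation}
Since $H$, $HH'$ and $p$ are odd, \eqref{mean} yields
\begin{equation}\label{meanW}
\langle W\rangle=\langle W+p\,\Delta d\rangle=-\sqrt2\,b .
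\end{equation}
Both the construction of $U$ and the transversality rest on this formula.

\begin{pro}\label{p:approx}
For every integer $m\ge2$ there is a function $U$ of the form \eqref{form} with $\fS(U)=\cO_m$.
\end{pro}

\begin{proof}
The function $\Delta d+\sqrt2\,b\Phi$ vanishes on $K$. So (R3) and (R2) give
\[
\fS(H)=\e\big(-\Delta d+\sqrt2\,b(s-\Phi)\big)H'+\cO_2=\sqrt2\,\e\,b^*sH'+\cO_2 .
\]
Hence $\fS(H+\e b^*h)=\e b^*(\sqrt2\,sH'+\cL_0h)+\cO_2=\cO_2$, which settles the case $m=2$.

For any $U$ of the form \eqref{form}, rule (R3) and \eqref{V} show that
\begin{equation}\label{Lc}
L_\e(c^*H')=\e c^*(W+p\,\Delta d)H'+\cO_2,\qquad
L_\e(c^*f)=c^*\cL_0f+\cO_1\quad(f\in H'\cP).
\end{equation}
Suppose that $\fS(U)=\cO_m$. Write $\fS(U)=\e^mG(x,s)H'+\cO_{m+1}$, where $G$ is a finite sum of terms $c(x)g(s)$, and put
\[
\gamma=\Big(\frac{\langle G\rangle}{\sqrt2\,b}\Big)^*,\qquad \tilde U=U+\e^{m-1}\gamma H' .
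\]
Then $\tilde U$ again has the form \eqref{form}. By \eqref{taylor} and \eqref{Lc},
\[
\fS(\tilde U)=\e^m\tilde GH'+\cO_{m+1},\qquad \tilde G=G+\gamma\,(W+p\,\Delta d)+3\gamma^2HH',
\]
where the last term is present only if $m=2$. That term is odd in $s$, so by \eqref{meanW} the mean $\langle\tilde G\rangle=\langle G\rangle-\sqrt2\,b\gamma$ vanishes on $K$. Write $\tilde G=\langle\tilde G\rangle+\sum_ic_i(x)g_i(s)$ with $\langle g_i\rangle=0$. By (R2),
\[
\fS(\tilde U)=\e^m\sum_ic_i^*g_iH'+\cO_{m+1}.
\]
Lemma \ref{l:ode} provides $f_i\in H'\cP$ with $\cL_0f_i=g_iH'$. The function $\tilde U-\e^m\sum_ic_i^*f_i$ has the form \eqref{form}, and its error is $\cO_{m+1}$ by \eqref{taylor} and \eqref{Lc}.
\end{proof}

\subsection{Resonant eigenfunctions}

In this subsection $U$ is a fixed function of the form \eqref{form}, $\e$ is small, and $\phi$ satisfies
\begin{equation}\label{eig}
L_\e\phi=\lambda\phi,\qquad\partial_\nu\phi=0,\qquad\|\phi\|=1,\qquad|\lambda|\le\e^2 .
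\end{equation}
Then $\phi\in C^\infty(\overline\Omega)$. Since $V$ is bounded, an integration by parts and \eqref{ell} give
\begin{equation}\label{H2}
\|\e\nabla\phi\|+\|\e^2\nabla^2\phi\|\le C .
\end{equation}

\begin{lem}\label{l:darboux}
Let $w=D\phi+p\phi$. Then
\[
\|w\|+\|d\,\phi\|+\|d\,\e\nabla\phi\|\le C\e .
\]
In particular $\int(1+s^2)\phi^2\le C$ and $\int_{\Omega\setminus T}|\e\nabla\phi|^2\le C\e^2$.
\end{lem}

\begin{proof}
Let $M=L_\e-\lambda+2p'$. Since $V=V_0-2aH+\cO_1$, the potential of $M$ is
\[
V-\lambda+2(1-H^2)=(H-a)^2+(1-a^2)+O(\e),
\]
which is bounded below by a positive constant. Multiplying $Mv$ by $v$ and integrating, we get
\[
\|v\|+\|\e\nabla v\|\le C\|Mv\|\qquad\text{whenever }\partial_\nu v=0 .
\]
Near $\partial\Omega$, both $d\,\phi$ and $w$ are locally constant multiples of $\phi$, so they satisfy the Neumann condition. Also $d\,\e\nabla\phi=\e\nabla(d\,\phi)-\e\phi\nabla d$. It is therefore enough to prove that $M(d\,\phi)\approx0$ and $Mw\approx0$, where $\approx$ means equality up to $O(\e)$ in $L^2$.

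We have $d\,p'=\cO_1$, so by \eqref{H2}
\[
M(d\,\phi)=-2\e D\phi-\e^2\phi\,\Delta d+2d\,p'\phi\approx0 .
\]
Next, $Da=O(\e)$ and $aH'=\cO_1$, so (R1) and \eqref{Ds} give $DV=V_0'+O(\e)$. Using \eqref{eig}, \eqref{H2} and (R3), we find
\begin{align*}
(L_\e-\lambda)(D\phi)&=-(DV)\phi-\e^3\big(2\nabla^2d:\nabla^2\phi+\nabla\Delta d\cdot\nabla\phi\big)\approx-V_0'\,\phi,\\
(L_\e-\lambda)(p\phi)&=-2p'\,(\nabla d+\e\nabla\Phi)\cdot\e\nabla\phi-\phi\,\e^2\Delta p\approx-2p'D\phi-p''\phi .
\end{align*}
Adding these two lines and $2p'w=2p'D\phi+2pp'\phi$, we obtain
\[
Mw\approx(p^2-p'-V_0)'\,\phi=0
\]
by \eqref{ids}.
\end{proof}

We can now evaluate the quantity \eqref{HF}.

\begin{pro}\label{p:trans}
If $\phi$ satisfies \eqref{eig}, then $\Lambda(\phi)=\beta+O(\e^{1/2})$, where $\beta=\sqrt2\int b\,\phi^2$. In particular $\Lambda(\phi)\ge\min_{\overline\Omega}b>0$ for small $\e$.
\end{pro}

\begin{proof}
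\emph{Step 1: averaging.} The field $\nabla d$ has compact support in $\Omega$. So for every smooth function $\rho$, integration by parts gives
\begin{equation}\label{ibp}
2\int\rho\,w\phi=\int\big(2p\rho-\e\dv(\rho\nabla d)\big)\phi^2 .
\end{equation}
Let $c\in C^\infty(\overline\Omega)$, and let $g\in\cP$ have mean zero and at most linear growth. Take $\rho=c(x)k(s)$, with $k$ from Lemma \ref{l:ode}. By \eqref{Ds},
\[
2p\rho-\e\dv(\rho\nabla d)=cg-ck'(Ds-1)-\e k\dv(c\nabla d)=cg+O\big(\e(1+s^2)\big).
\]
Lemma \ref{l:darboux} and \eqref{ibp} then show that $\int cg\,\phi^2=O(\e)$. Both $W-\langle W\rangle$ and $p\,\Delta d$ are finite sums of such products $cg$. Hence, by \eqref{meanW},
\begin{equation}\label{avg}
\int W\phi^2=-\beta+O(\e),\qquad\int(p\,\Delta d)\,\phi^2=O(\e).
\end{equation}

\emph{Step 2: the tangential energy.} Let $E=\|\e\nabla\phi\|^2-\|D\phi\|^2$. Expand $\|D\phi\|^2=\|w-p\phi\|^2$ and use \eqref{ibp} with $\rho=p$. By Lemma \ref{l:darboux}, \eqref{ids} and \eqref{Ds},
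\[
\|D\phi\|^2=\|w\|^2-\int\big(p^2-\e\dv(p\nabla d)\big)\phi^2=-\int(V_0-\e p\,\Delta d)\phi^2+O(\e^2).
\]
On the other hand, $\|\e\nabla\phi\|^2=\lambda-\int V\phi^2$. Subtracting, and using \eqref{V} and \eqref{avg}, we get
\begin{equation}\label{E}
E=-\e\int(W+p\,\Delta d)\phi^2+O(\e^2)=\e\beta+O(\e^2).
\end{equation}

\emph{Step 3: the Rellich identity.} The field $X=d\,\nabla d$ has compact support, and $\nabla X=\nabla d\otimes\nabla d+d\,\nabla^2d$. Multiply \eqref{eig} by $2X\cdot\nabla\phi+(\dv X)\phi$ and integrate by parts:
\begin{equation}\label{rellich}
2\|D\phi\|^2+2\e^2\int d\;\nabla^2d(\nabla\phi,\nabla\phi)=\int(X\cdot\nabla V)\phi^2+\frac{\e^2}2\int(\Delta\dv X)\phi^2 .
\end{equation}
By \eqref{tube}, $|\nabla^2d\;\nabla\phi|^2\le C\big(|\nabla\phi|^2-(\nabla d\cdot\nabla\phi)^2\big)$ in $T$. Outside $T$ we use the last bound of Lemma \ref{l:darboux}. Together with \eqref{E}, this gives
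\[
\|\nabla^2d\;\e\nabla\phi\|^2\le C(E+\e^2)\le C\e .
\]
Since $\|d\,\e\nabla\phi\|\le C\e$, the second term on the left of \eqref{rellich} is $O(\e^{3/2})$. Now $\e\Lambda(\phi)=2E+2\|D\phi\|^2+\int(\e\partial_\e V)\phi^2$, so \eqref{rellich} yields
\begin{equation}\label{LY}
\e\Lambda(\phi)=2E+\int(YV)\phi^2+O(\e^{3/2}),\qquad Y:=\e\partial_\e+X\cdot\nabla .
\end{equation}

It remains to apply $Y=\e\partial_\e+(s-\Phi)D$ to \eqref{V}. We have $Y\cO_2=\cO_2$ by (R1). Moreover $Ys=(s-\Phi)(Ds-1)$, so $YV_0=6HH'\,Ys=\cO_2$ by \eqref{Ds}. The partial derivatives of $W(x,s)$ satisfy $|\nabla_xW|\le C(1+|s|)$ and $|\partial_sW|\le C$. Hence, by \eqref{Ds} again,
\[
YV=\e W+\e X\cdot\nabla_xW+\e\,(\partial_sW)\,Ys+\cO_2=\e W+O\big(\e^2(1+s^2)\big).
\]
By \eqref{avg} and Lemma \ref{l:darboux}, $\int(YV)\phi^2=-\e\beta+O(\e^2)$. Inserting this and \eqref{E} in \eqref{LY}, we conclude that $\e\Lambda(\phi)=2\e\beta-\e\beta+O(\e^{3/2})$.
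\end{proof}

\begin{rem}
The value $\beta$ agrees with the model in the introduction: $\e^2\mu-\sqrt2\,b\,\e$ has derivative $\sqrt2\,b$ at its positive zero. Our $L_\e$ has the opposite sign to the operator in \cite{MMW}. The numerical constants in $\Phi$ and in the crossing speed also differ from those printed in the arXiv version of \cite{MMW}; the theorem stated there does not depend on their values.
\end{rem}

\section{Proof of Theorem \ref{t:main}}

We first show that $L_\e$ has a spectral gap around zero for most values of $\e$.

\begin{pro}\label{p:gap}
Let $U$ have the form \eqref{form}. For small $r$ and $0<\eta\le r^2$, the set of $\e\in[r,2r]$ for which $L_\e$ has a Neumann eigenvalue in $(-\eta,\eta)$ has measure at most $C\eta\,r^{-n}$.
\end{pro}

\begin{proof}
Let $\lambda_1(\e)\le\lambda_2(\e)\le\cdots$ be the eigenvalues of $L_\e=\e^2(-\Delta+\e^{-2}V)$. By the min-max principle, each $\lambda_j$ is Lipschitz on $[r,2r]$ and satisfies $\lambda_j\ge r^2\mu_j-C$ there. By Weyl's bound, at most $Cr^{-n}$ of these functions take a value in $(-\eta,\eta)$.

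Suppose that $\lambda_j$ is differentiable at $\e$ and $|\lambda_j(\e)|<\eta$. Take $\e_i\to\e$ with $\e_i\ne\e$, and normalized eigenfunctions $\phi_i$ for $\lambda_j(\e_i)$. They are bounded in $W^{2,2}$, so a subsequence converges in $W^{1,2}$ to a normalized eigenfunction $\phi$ for $\lambda_j(\e)$. Testing the equation for $\phi_i$ with $\phi$, and vice versa, gives
\[
\big(\lambda_j(\e_i)-\lambda_j(\e)\big)\int\phi_i\phi=\int(\e_i^2-\e^2)\nabla\phi_i\cdot\nabla\phi+\big(V(\e_i,\cdot)-V(\e,\cdot)\big)\phi_i\phi .
\]
Divide by $\e_i-\e$ and pass to the limit. We obtain $\lambda_j'(\e)=\Lambda(\phi)$, which is at least $\min b$ by Proposition \ref{p:trans}.

Thus the Lipschitz function $\max\{-\eta,\min\{\lambda_j,\eta\}\}$ has derivative at least $\min b$ almost everywhere on $\{|\lambda_j|<\eta\}$, and derivative zero almost everywhere on the complement. Its increment over $[r,2r]$ is at most $2\eta$. So $\{|\lambda_j|<\eta\}$ has measure at most $2\eta/\min b$. Summing over $j$ finishes the proof.
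\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $N\ge2$ and put $\ell=2n+N$. Let $U$ be given by Proposition \ref{p:approx} with $m=2\ell+2$. Apply Proposition \ref{p:gap} with $\eta=r^{n+N}$. For all $\e\in[r,2r]$ outside a set of measure at most $Cr^N$, the self-adjoint operator $L_\e$ is invertible and
\[
\|L_\e^{-1}F\|\le C\e^{-n-N}\|F\|\qquad\text{for all }F\in L^2(\Omega).
\]
Fix such an $\e$. If $F\in C(\overline\Omega)$, then $v=L_\e^{-1}F$ belongs to $W^{2,n}(\Omega)\subset C(\overline\Omega)$ by elliptic regularity. By \eqref{ell},
\[
\|v\|_\infty\le C\e^{-2}\big(\|F\|_\infty+\|v\|_{L^n}\big)\le C\e^{-2}\big(\|F\|_\infty+\|v\|_\infty^{1-2/n}\|v\|^{2/n}\big).
\]
Using Young's inequality if $n>2$, we deduce
\[
\|L_\e^{-1}F\|_\infty\le C\e^{-2}\|F\|_\infty+C\e^{-n}\|v\|\le C\e^{-\ell}\|F\|_\infty .
\]

On the ball $\|v\|_\infty\le\e^{\ell+1}$ of $C(\overline\Omega)$, consider the map
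\[
v\longmapsto-L_\e^{-1}\big[\fS(U)+(3U-a)v^2+v^3\big].
\]
Its values have norm at most $C\e^{-\ell}\e^{2\ell+2}=C\e^{\ell+2}$, and its Lipschitz constant is at most $C\e^{-\ell}\e^{\ell+1}=C\e$. For small $r$ it is therefore a contraction of the ball into itself. Let $v$ be its fixed point. By \eqref{taylor} and elliptic regularity, $u_\e=U+v$ is a smooth solution of \eqref{main}, and by \eqref{form}
\[
\Big|u_\e-H\Big(\frac d\e+\Phi\Big)\Big|\le C\e\qquad\text{on }\overline\Omega .
\]
In $T$ this is the asserted expansion. Since $d$ has the sign of $a$, it also gives the uniform convergence to $\pm1$ on compact subsets of $\Omega_\pm$. Finally, $Cr^N<r$ for small $r$, so every such interval $[r,2r]$ contains admissible values of $\e$. Taking $r=2^{-j}$ gives the sequence $\e_j$.
\end{proof}

\end{document}
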